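\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ser}{\mathbin{\bowtie}}
\newcommand{\pll}{\mathbin{\|}}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\Hout}{H_{\mathrm{out}}}

\title{Chromatic polynomials with prescribed non-integer roots\\ and prescribed multiplicity at $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the chromatic polynomials of graphs up to linear factors. First we show that every monic integer polynomial with no real root at most $32/27$ is, apart from factors with integer roots, the entire chromatic polynomial of a graph with no complete cutset. The constant is best possible. Consequently every Galois number field is the splitting field of a chromatic polynomial. Next we construct, for each $m\geqslant1$, a $3$-connected graph with no complete cutset whose chromatic roots are all integers and for which $2$ has multiplicity exactly $m$. These results strengthen the two theorems of Harvey and Royle and the characterization of chromatic roots by Qin and Zhang.
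\end{abstract}

\noindent\emph{Keywords:} chromatic polynomial, chromatic root, Beraha number, Galois group.

\section{Introduction}

The \emph{chromatic polynomial} $P_G(q)$ counts the proper $q$-colourings of a finite simple graph $G$, and its zeros are the \emph{chromatic roots} of $G$. It is monic with integer coefficients, so chromatic roots are algebraic integers and occur together with their conjugates. On the real line we need two facts (see \cite{DKT,J93}).
\begin{itemize}
\item[(F1)] If $G$ is connected with $n$ vertices, then $(-1)^{n-1}P_G(q)/q>0$ for $q<1$.
\item[(F2)] If $G$ is $2$-connected, then $P_G(q)/(q(q-1))$ has no zero in $(-\infty,32/27]$. No graph has a chromatic root in this interval other than $0$ and $1$.
\end{itemize}

Salas and Sokal \cite{SS} used conjugates to exclude every non-integer Beraha number except $B_{10}=(5+\sqrt5)/2$, and Harvey and Royle \cite{HR} found graphs with $B_{10}$ as a chromatic root. Cameron and Morgan \cite{CM} and Bohn \cite{Bohn} realised an integer translate of every quadratic and cubic integer. Very recently Qin and Zhang \cite{QZ} settled the question for a single number: a non-integer algebraic integer is a chromatic root precisely when all its real conjugates exceed $32/27$.

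These results do not say which numbers can make up \emph{all} the non-integer roots of a graph. The two graphs of Harvey and Royle have an additional cubic or quintic factor, and the construction of Qin and Zhang brings in further factors from the gadgets it uses. We show that such factors can always be avoided. Call a polynomial \emph{split} if it is a product of factors $q-j$ with integers $j\geqslant2$.

\begin{thm}\label{main}
Let $f\in\Z[q]$ be monic. There is a $2$-connected graph $G$ with
\[
P_G(q)=q(q-1)\,f(q)\times(\text{a split polynomial})
\]
if and only if $f$ has no real root in $(-\infty,32/27]$. The graph can be chosen to have no complete cutset.
\end{thm}

Together with (F2), this determines all possible multisets of non-integer chromatic roots. For example, $f=(q^2-5q+5)^m$ gives a graph whose only non-integer roots are $B_{10}$ and its conjugate, each of multiplicity exactly $m$. Taking for $f$ the minimal polynomial of $\theta+n$, where $\theta$ is an integral primitive element and $n$ is large, gives the following.

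\begin{cor}
Every finite Galois extension of $\mathbb Q$ is the splitting field of a chromatic polynomial.
\end{cor}

So the inverse Galois problem for chromatic polynomials is equivalent to the classical one. In particular every cyclic group occurs. For odd orders greater than $5$ this was a problem of Morgan \cite[Problem 2]{Morgan}, recorded as open in \cite{CZ}.

Our second result concerns the root $2$. Answering a question of Dong and Koh \cite{DK}, Harvey and Royle \cite{HR} constructed $3$-connected graphs without complete cutsets in which $2$ has multiplicity at least $m$. We prescribe this multiplicity exactly, along with the non-integer roots.

\begin{thm}\label{two}
Let $m\geqslant1$, and let $f\in\Z[q]$ be monic with no real root in $(-\infty,59/27]$. There is a $3$-connected graph $G$ with no complete cutset such that
\[
P_G(q)=q(q-1)(q-2)^m f(q)\prod_{j\geqslant3}(q-j)^{m_j}
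\]
for some integers $m_j\geqslant0$, almost all zero.
\end{thm}

We do not claim that $59/27$ is optimal. Lowering it below $2$ runs into the problem of the roots of $3$-connected graphs in $(1,2)$; see \cite{J03}. Nor do we control the $m_j$, and our graphs are very large.

Like Qin and Zhang, we attach gadgets between one vertex and a clique, so that their contributions add, and we argue with the resulting cone. The new difficulty is that every gadget must itself contribute only linear factors. Section~\ref{gadgets} introduces such gadgets. Section~\ref{prescribed} identifies the interior of their cone and deduces Theorem~\ref{main} from a statement about real points, which is proved in Section~\ref{threshold}. Theorem~\ref{two} is proved in Section~\ref{mult}.

\section{Gadgets with split denominators}\label{gadgets}

A \emph{split quotient} is a quotient of two split polynomials. For integers $j\geqslant 2$ put
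\[
x_j=\frac1{j-q},\qquad z_j=1-x_j=\frac{j-1-q}{j-q},\qquad x=x_2 .
\]
Let $\A$ be the ring of real rational functions that are finite at $\infty$ and have all their poles in $\{2,3,\dots\}$. Let $\A_\Z$ consist of those that are an integer polynomial divided by a split polynomial. Repeated division by linear factors shows that $\A_\Z=\Z[z_2,z_3,\dots]$. Let $V=x\A$ and $V_\Z=x\A_\Z$ be the elements vanishing at $\infty$. For $E\in V$ put $\ell(E)=\lim_{q\to-\infty}(-q)E(q)$.

A \emph{gadget} is a graph $\Gamma$ with two non-adjacent \emph{terminals} $s,t$ and a possibly empty clique $W$, the \emph{base}, whose vertices are adjacent to both terminals. The other vertices are \emph{inner}. Let $S_\Gamma$ and $D_\Gamma$ count the extensions of a colouring of $W\cup\{s,t\}$ in which the terminals have the same colour and different colours, respectively. With $(q)_n$ the falling factorial,
\[
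S_\Gamma=P_{\Gamma/st}/(q)_{|W|+1},\qquad D_\Gamma=P_{\Gamma+st}/(q)_{|W|+2}.
\]
These are monic integer polynomials of equal degree. The \emph{weight} of $\Gamma$ is $S_\Gamma/D_\Gamma$, and $\Gamma$ is \emph{split} if $D_\Gamma$ is split.

Let $Y_w$ be the set of weights of split gadgets with base of size $w$, and let $Y=\bigcup_wY_w$. Adding a base vertex with no inner neighbour shows that $Y_w\subseteq Y_{w+1}$. Identifying the terminals and the bases of two gadgets multiplies their weights, so $Y_w$ is closed under products. It contains $1$. A single inner vertex adjacent to all other vertices shows that $z_j\in Y_{j-2}$. Hence $Y$ spans $\A_\Z$ over $\Z$. Every weight equals $1$ at $\infty$.

Let $M_w$ be the set of finite sums of terms $1-y$ with $y\in Y_w$, and let $M\subseteq V$ be the real convex cone generated by all these terms.

Take a clique $C$ and a further vertex $u$ adjacent to $e\geqslant w$ vertices of $C$, among them a fixed set $W_0$ of size $w$. To \emph{attach} a gadget between $u$ and a non-neighbour $c\in C$ is to identify its terminals with $u,c$ and its base with $W_0$. Attach gadgets $\Gamma_i$, of weights $y_i$, at distinct vertices $c_i$, and fix a colouring of $C$. Summing over the inner vertices gives the factor $\prod D_{\Gamma_i}$ and assigns each colour a weight $\omega$ at $u$. This is $0$ on the colours of the neighbours of $u$, is $y_i$ on the colour of $c_i$, and is $1$ otherwise. So the resulting graph satisfies
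\begin{equation}\label{sum}
P_G=(q)_{|C|}\prod_iD_{\Gamma_i}\cdot\Bigl(q-e-\sum_i(1-y_i)\Bigr).
\end{equation}
For empty bases this is the formula of \cite[Lemma 10]{QZ}.

Call a gadget \emph{reduced} if no non-empty set of inner vertices has a clique (possibly empty) as its outside neighbourhood. Deleting such a set divides $S_\Gamma$ and $D_\Gamma$ by the same monic polynomial. Hence every $y\in Y_w$ is the weight of a reduced split gadget.

\begin{lem}\label{cut}
Suppose that there are at least two gadgets $\Gamma_i$, that each is reduced and has inner vertices, and that every vertex of $C$ is a neighbour of $u$ or one of the $c_i$. Then $G$ is $2$-connected and has no complete cutset.
\end{lem}
\begin{proof}
Let $K$ be a clique, possibly empty, with $G-K$ disconnected. Some component misses $C$. Since the gadgets are reduced, any such component contains $u$. Each $\Gamma_i$ has a path from $u$ to $c_i$ through inner vertices, and $K$ meets it. An inner vertex of one gadget has no neighbour other than $u$ on the path of another. So $K$ contains no inner vertex, and therefore contains every $c_i$. It also contains the neighbours of $u$ in $C$, so $K=C$. Now every component misses $C$ and so contains $u$, a contradiction.
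\end{proof}

\begin{lem}\label{sign}
Every $y\in Y$ satisfies $y\leqslant1$ on $(-\infty,1]$. Hence $\ell\geqslant0$ on $M$.
\end{lem}
\begin{proof}
Use $m$ copies of a split gadget of weight $y$ in \eqref{sum}, with $e=w+1$. The graph is connected, since otherwise $q$ would divide $D_\Gamma$. By (F1), $q-e-m(1-y)<0$ for $q<1$. Let $m\to\infty$.
\end{proof}

\begin{lem}\label{hub}
Let each of $H_1,H_2$ be either $1$ or $1-y$ with $y\in Y_w$. Let $X=-q+e+H_1+H_2+H$, where $e\geqslant w$ is an integer and $H\in M_w$ is a sum of $p$ terms. If $-X$ is a split quotient, then $1-H_1H_2/X\in Y_{e+p}$.
\end{lem}
\begin{proof}
Take a base of size $e+p$ and an inner vertex $u$. Join $u$ to the base by $e$ edges and the $p$ gadgets of $H$. Join it to $s$ and $t$ by the gadgets of $H_1$ and $H_2$, using an edge if $H_i=1$. As in \eqref{sum}, $D$ is a split polynomial times $-X$, so it is split. If $s$ and $t$ have the same colour, that colour has weight $(1-H_1)(1-H_2)$ at $u$, and $-X$ is replaced by $-X+H_1H_2$.
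\end{proof}

For an integer $b\geqslant3$, take $H_1=1$, $H_2=x$ and
\[
X=\frac{(3-q)(b-q)}{2-q}=-q+(b+1)+(b-2)x .
\]
This gives
\begin{equation}\label{dm}
1-x_3x_b\in Y_{2b-3},\qquad\text{and so}\qquad x_3-x_b=(b-3)x_3x_b\in M .
\end{equation}
For $b=3$ the graph $\Gamma+st$ is $K_6$ with one edge subdivided, the well-known non-chordal graph with integer chromatic roots (see \cite{DKT}).

An element $H$ of a convex cone is an \emph{order unit} if, for every $E$ in the ambient space, $mH+E$ lies in the cone for some $m>0$. The order units form the algebraic interior of the cone. Unless another cone is named, we mean $M\subseteq V$.

\begin{lem}\label{unit}
The function $x_3$ is an order unit.
\end{lem}
\begin{proof}
By \eqref{dm}, the cone $M'=M+\mathbb Rx_3$ contains $\pm x_b$ for all $b\geqslant3$. Fix $j\geqslant2$. The function $1-z_j^m\in M$ is a polynomial in $x_j$ with leading term $-(-x_j)^m$. Since $z_jz_{j+1}=(j-1-q)/(j+1-q)$ equals $-1$ at $q=j$, the function $1-z_j^{m+1}z_{j+1}\in M$ is a multiple of $x_{j+1}$ plus a polynomial in $x_j$ with leading term $(-x_j)^m$. Neither polynomial has a constant term. By induction $\pm x_j^m\in M'$ for all $m\geqslant1$, so $M'=V$.
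\end{proof}

\begin{lem}\label{int}
If $H,E\in V_\Z$ and $H$ is an order unit, then there is $w$ such that $mH+E\in M_w$ for all large integers $m$.
\end{lem}
\begin{proof}
Write $H$ and $E$ as integer combinations of finitely many terms $1-y_i$. After enlarging this list, the order unit $H$ is also a combination of them with all coefficients positive. These coefficients solve a rational linear system, so they can be taken rational, say with common denominator $d$. Write $m=kd+r$ with $0\leqslant r<d$. For large $k$, all coefficients of $k(dH)+rH+E$ are positive integers.
\end{proof}

\section{Graphs with prescribed non-integer roots}\label{prescribed}

Let $\Omega$ be the set of real $q\notin\{2,3,\dots\}$ at which $y(q)\leqslant1$ for every $y\in Y$. Since $Y$ is closed under squaring, $|y|\leqslant1$ on $\Omega$. By Lemma~\ref{sign} and the weight $z_2^2$, we have $(-\infty,1]\subseteq\Omega\subseteq(-\infty,3/2]$. The set $\Omega$ is closed; let $\tau$ be its maximum. Theorem~\ref{main} rests on two propositions.

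\begin{prop}\label{pos}
If $H\in V$ is positive on $\Omega$ and $\ell(H)>0$, then $H$ is an order unit.
\end{prop}

\begin{prop}\label{tau}
We have $\tau\leqslant32/27$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming these propositions]
Necessity is (F2). For sufficiency, note that $\hat f=f/(q-2)^{\deg f}\in\A_\Z$ is positive on $(-\infty,\tau]$, and that $\log\hat f/\log(1+x)$ is bounded there. So for a large integer $k$,
\[
H=\hat f\,(1+x)^k-1\in V_\Z
\]
is positive on $\Omega$ with $\ell(H)>0$, and is therefore an order unit. Put $E=-qH-\ell(H)\in V_\Z$. Then
\[
(N-q)(1+H)=-q+N+\ell(H)+(NH+E).
\]
Choose $\deg f+k+2$ copies of the path of length two, which has weight $z_2$. By Lemma~\ref{int}, for some fixed $w$ and all large $N$ we can add reduced split gadgets, of weights other than $1$, so that altogether $\sum(1-y_i)=NH+E$. Apply \eqref{sum} with $e=N+\ell(H)\geqslant\max(w,2)$ and with no unused vertices in $C$. We obtain
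\[
P_G=(q)_{|C|}\prod_iD_{\Gamma_i}\cdot\frac{(q-N)(q-3)^kf(q)}{(q-2)^{\deg f+k}} .
\]
The chosen paths cancel the denominator, and Lemma~\ref{cut} applies.
\end{proof}

We prove Proposition~\ref{pos} by the method of pure states, for which see \cite{BSS}. The following observation will be used twice.

\medskip\noindent
$(*)$ \emph{Let $g\in\A$ be a non-constant M\"obius function, and let $L\neq0$ be a linear functional on $\A$ or on $V$ with $L(gE)=\mu L(E)$ for all $E$. Let $g(q_0)=\mu$, where $q_0\in\mathbb R\cup\{\infty\}$. Then $q_0\notin\{2,3,\dots\}$, and $L$ is a multiple of evaluation at $q_0$. On $V$, evaluation at $\infty$ is to be read as $\ell$.}
\medskip

Indeed, if $q_0\in\{2,3,\dots\}$ then $g-\mu$ is invertible in $\A$, which forces $L=0$. Otherwise the multiples of $g-\mu$ form the kernel of that evaluation.

\begin{proof}[Proof of Proposition~\ref{pos}]
A \emph{state} is a linear functional $L$ on $V$ with $L\geqslant0$ on $M$ and $L(x_3)=1$. By Lemma~\ref{unit}, the states form a compact convex set under pointwise convergence. If $H$ is not an order unit, separation gives a state with $L(H)\leqslant0$, and by the Krein--Milman theorem we may take it to be extreme. It therefore suffices to show that an extreme state $L$ is either $\ell$ or a positive multiple of evaluation at a point of $\Omega$.

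Put $g=1/(1+x_3)=z_4$, and consider
\[
X=(N-q)(1+x_3)=-q+(N+1)+(N-3)x_3 .
\]
Let $H_1=1-y$ with $y\in Y$, and let $H_2\in\{1,x_3\}$. By Lemmas~\ref{unit} and~\ref{int}, Lemma~\ref{hub} applies to $X$ for all large $N$. Hence
\begin{equation}\label{mul}
x_NgH_1\in M\quad\text{and}\quad x_Ngx_3H_1\in M\qquad\text{for all large }N .
\end{equation}

By \eqref{dm} we have $0\leqslant L(x_N)\leqslant1$. Let $N\to\infty$ along a sequence for which $L(x_N)\to\lambda$. For $E\in V$,
\[
Nx_NE=NE(N)\,x_N+N\,\frac{E(q)-E(N)}{N-q}.
\]
The last term stays in a fixed finite-dimensional subspace of $V$ and converges to $E$, while $NE(N)\to-\ell(E)$. So $L(Nx_NE)\to L_0(E)$, where $L_0=L-\lambda\ell$. Since $g+gx_3=1$,
\[
L(E)=\lambda\ell(E)+L_0(gE)+L_0(gx_3E).
\]
By Lemma~\ref{sign} and \eqref{mul}, all three functionals on the right are non-negative on $M$. As $L$ is extreme, each is a non-negative multiple of $L$.

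If $\lambda>0$, then $L=\ell$. Otherwise $L(gE)=\mu L(E)$ with $0\leqslant\mu\leqslant1$. By $(*)$, either $L=\ell$ or $L(E)=(3-q_0)E(q_0)$ with $g(q_0)=\mu$. In the second case $q_0<3$, and $L\geqslant0$ on $M$ says that $q_0\in\Omega$.
\end{proof}

\section{Split gadgets down to $32/27$}\label{threshold}

Series-parallel gadgets can have weight greater than $1$ just above $32/27$, but they are not in general split. We show how to surround one with a larger gadget that is split, without changing the sign of $y-1$.

A \emph{link} is a pair $(S,D)$ of monic integer polynomials of equal degree. To join two vertices by the link is to count each colouring with the factor $S$ if their colours agree, and $D$ otherwise. A gadget with empty base acts as the link $(S_\Gamma,D_\Gamma)$. A link is \emph{admissible} if
\begin{itemize}
\item[(a)] $D$ has no zero in $(-\infty,\tau]$, and
\item[(b)] in every field, each common zero of $S$ and $D$ lies in the prime field.
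\end{itemize}

\begin{prop}\label{link}
Let $(S,D)$ be admissible. There is a gadget $\Lambda$ with non-adjacent inner vertices $u_1,u_2$ such that, when these are joined by the link, $D_\Lambda$ is split and the weight is $1+(S/D-1)\kappa$, where $\kappa$ is positive on $(-\infty,\tau]$.

The only inner neighbours of $s$ and $t$ are $u_1$ and $u_2$, respectively. All other inner vertices lie in reduced split gadgets attached between some $u_i$ and a base vertex.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{tau}, assuming Proposition~\ref{link}]
Suppose that $\tau>32/27$, and put $\sigma=2-\tau\in[1/2,22/27)$. It suffices to find a gadget with empty base whose link is admissible and whose weight exceeds $1$ at $\tau$. Proposition~\ref{link} then contradicts $\tau\in\Omega$. We use the diamond iteration, as in \cite[Lemma 11]{QZ}, taking extra care to preserve (a) and (b).

Call a gadget with empty base \emph{tame} if $\Gamma+st$ is $2$-connected, its link is admissible, and its weight is non-negative and non-decreasing on $[1,\tau]$. If $\Gamma$ is tame with weight $y$, then the parallel connection $\Gamma\pll\Gamma$ is tame with weight $y^2$.

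Let $\Gamma'$ be $\Gamma$ or $\Gamma\pll\Gamma$, with link $(S',D')$ and weight $y'$, and let $(S,D)$ be the link of $\Gamma$. The series connection $\Gamma\ser\Gamma'$ has link $(S'',D'')$, where
\[
D''=(q-2)DD'+SD'+DS',\qquad S''-D''=(S-D)(S'-D').
\]
At a common zero outside the prime field we would have $S=\pm D\neq0$. Then $D''$ is $qD^2$, $qD^3$ or $(q-2)D^3$, and is non-zero. So (b) is preserved. If $y(\tau)+y'(\tau)<\sigma$, then (a) holds too, using (F2) on $(-\infty,1]$. In that case two parallel copies of $\Gamma\ser\Gamma'$ form a tame gadget of weight
\begin{equation}\label{dia}
\Bigl(\frac{q-1+yy'}{2-q-y-y'}\Bigr)^2 .
\end{equation}
At $\tau$ this exceeds $1$ precisely when $(1+y)(1+y')>2\sigma$.

With $y=y'$ and $q=\tau$, formula \eqref{dia} defines a strictly increasing map $\varphi$ on $[0,\sigma/2)$, tending to infinity at $\sigma/2$. The inequality $\varphi(v^2)>v^2$ for $v\geqslant0$ is equivalent to $v^4+2v^3+1>\sigma(1+v)$. It holds because
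\[
v^4+2v^3+1-\tfrac{22}{27}(1+v)=(v-\tfrac13)^2(v+1)(v+\tfrac53).
\]
So the orbit of $0$ leaves $[0,\sigma/2)$, say at step $k$. Now start instead from two parallel copies of $K_{b+2}-st$, a tame gadget of weight $((q-1)/(q-b-1))^2$. For all large $b$ its orbit also leaves at step $k$, and different $b$ give different values. We obtain a tame gadget whose weight $\eta$ at $\tau$ satisfies $\eta\geqslant\sigma/2$ and $\eta\neq1$.

If $\eta>1$ we are done. Otherwise let $\beta>0$ satisfy $\beta+\beta^2=\sigma$, so that $\beta<0.54$ and $\beta^2<\sigma/2<\beta$. By repeated squaring we may assume that $\beta^2\leqslant\eta<\beta$. If $\eta<\sigma/2$, take $y'=y$ in \eqref{dia}; this works because
\[
(1+\eta)^2-2\sigma\geqslant\beta^4-2\beta+1>0 .
\]
If $\eta\geqslant\sigma/2$, take $y'=y^2$. Then $\eta+\eta^2<\sigma$, and with $h=\sigma/2<\sqrt2-1$,
\[
(1+\eta)(1+\eta^2)-2\sigma\geqslant(1-h)(1-2h-h^2)>0.\qedhere
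\]
\end{proof}

The rest of this section proves Proposition~\ref{link}. We first need to count the gadgets required to represent a function.

Let $\T_w$ be the semiring of finite sums of elements of $Y_w$, and put $g_0=1+z_2=2-x$. For $E\in\A_\Z$, let $|E|_w$ be the least integer $m\geqslant0$ such that both $mg_0\pm E$ lie in $\T_w$.

This is finite for large $w$. Indeed, $x$ is an order unit by Proposition~\ref{pos}, so $m_1x\mp(E-E(\infty))\in M_w$ for some $m_1$ and $w$. For large $m$, add $m-m_1$ terms $1-z_2$, and then terms $1-1$ until there are $2m\pm E(\infty)$ terms. The weights used now sum to $mg_0\pm E$.

The quantity $|E|_w$ is subadditive in $E$ and non-increasing in $w$. It satisfies
\[
|E(\infty)|\leqslant2|E|_w,\qquad |yE|_w\leqslant|yg_0|_w\,|E|_w\quad(y\in Y_w).
\]
Evaluating $mg_0-E$ at $\infty$ shows that
\begin{equation}\label{count}
\begin{gathered}
\text{if $E\in V_\Z$ and $|E|_w\leqslant m$, then $mx+E$ is a sum}\\
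\text{of $2m$ terms $1-y$ with $y\in Y_w$.}
\end{gathered}
\end{equation}

The next lemma is an argument of Krein--Rutman type.

\begin{lem}\label{grow}
For $y\in Y$ and $\rho>1$ there are $C$ and $w$ such that $|y^kg_0|_w\leqslant C\rho^k$ for all $k\geqslant0$.
\end{lem}
\begin{proof}
We may assume that $\rho=d'/d$ with positive integers $d,d'$. Let $\T\subseteq\A$ be the real cone generated by $Y$. It has $g_0$ as an order unit. We claim that $(\rho-y)\Theta$ is an order unit of $\T$ for some $\Theta\in\T$.

If not, separation gives a functional $L$ with $L\geqslant0$ on $\T$, $L\leqslant0$ on $(\rho-y)\T$ and $L(g_0)=1$. These functionals form a compact convex set. Since $L(g_0^2)\geqslant L(g_0)=1$, the map $L\mapsto L(g_0\,\cdot\,)/L(g_0^2)$ sends this set continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point. By $(*)$, and since $1\in\T$, the fixed point is a positive multiple of evaluation at some $q_0$. All $z_j(q_0)$ are non-negative, and $z_j<0$ on $(j-1,j)$, so $q_0\leqslant1$ or $q_0=\infty$. Then $y(q_0)\leqslant1$ by Lemma~\ref{sign}, contradicting $L(\rho-y)\leqslant0$. This proves the claim.

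Perturb the coefficients of $\Theta$ to be rational and clear denominators. We may then assume that $\Theta$ and $d'\Theta-dy\Theta-g_0$ lie in $\T_w$, that $y\in Y_w$, and that $|\Theta|_w$ is finite. Write $E\preceq E'$ for $E'-E\in\T_w$. Then $g_0\preceq d'\Theta$, and $my\Theta\preceq\lceil m/d\rceil d'\Theta$ for every positive integer $m$. Hence $0\preceq y^kg_0\preceq m_k\Theta$, where $m_0=d'$ and $m_{k+1}\leqslant\rho m_k+d'$. So $m_k=O(\rho^k)$.
\end{proof}

\begin{lem}\label{inv}
Let $D\in\A_\Z$ have no zero in $\Omega\cup\{\infty\}$. Then $DA=d-\sum_ie_iy_i$ for some $A\in\A_\Z$, weights $y_i\in Y$ and integers $d,e_i$ with $\sum|e_i|<d$.
\end{lem}
\begin{proof}
Let $\beta\notin\{2,3,\dots\}$ be a zero of $D$. Then $|y(\beta)|>1$ for some $y\in Y$. For real $\beta$ this follows from the definition of $\Omega$. For non-real $\beta$, choose a real linear polynomial $p$ and a small $\varepsilon>0$ such that $H=x(\varepsilon+p(x)^2)$ has $\operatorname{Re}H(\beta)<0$. By Proposition~\ref{pos} we have $H\in M$, so $\operatorname{Re}y(\beta)>1$ for some $y$.

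On the finite-dimensional algebra $\A/(D)$, let $\|E\|$ be the infimum of $\sum|c_y|$ over all real representations $E\equiv\sum c_yy$. This seminorm is submultiplicative, so its null space is an ideal. If that ideal were proper, the quotient would have a complex character, namely evaluation at some $\beta$ as above. Being linear, this character is bounded on $Y$. That is impossible, because $Y$ is closed under powers.

Thus $1\equiv\sum c_yy$ with $\sum|c_y|<1$. The $c_y$ solve a rational linear system, so they can be taken rational. Clear denominators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{link}]
\emph{Step 1: normalisation.} Divide $S$ and $D$ by $(q-2)^{\deg D}$, and multiply both by a suitable integer power of $1+x=(q-3)/(q-2)$. Keeping the same names, we have
\[
D=1-x^2D',\qquad S-D=xB,\qquad D',B\in\A_\Z,
\]
and $D>0$ on $(-\infty,\tau]$.

There are $\alpha,\gamma\in\A_\Z$ with $\alpha D+\gamma B=1$. Otherwise $D$ and $B$ vanish in some residue field of $\A_\Z$, and there $x\neq0$. Put $\bar q=2-1/x$ in this field. The identity $x_j(1+(j-2)x)=x$ gives $x_j(j-\bar q)=1$. So $\bar q$ is a common zero of the original polynomials, and is not the image of any integer $j\geqslant2$. By (b) it lies in the prime field, which is impossible in positive characteristic. In characteristic zero it is a rational root of a monic integer polynomial, hence an integer at most $1$, contradicting (a).

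\medskip\noindent\emph{Step 2: the gadget.} Let $a$ be a large integer, and put
\[
n=a^4,\quad w=2a+1,\quad R=D'(1+nx)(1+ax),\quad \zeta=\frac1{1+ax}=z_3\cdots z_{a+2}\in Y_w .
\]
We shall find $\xi,U\in\A_\Z$ satisfying
\begin{equation}\label{eq}
D\xi-B\zeta(1+2ax+x^2U)=R
\end{equation}
and the following conditions, in which $\Hin=\xi-(1+nx)U$ and $k=\Hin(\infty)$:
\begin{itemize}
\item[(i)] $0\leqslant k\leqslant a-1$;
\item[(ii)] $\Hin-k$ is a sum of at most $na-k$ terms $1-y$ with $y\in Y_w$;
\item[(iii)] $\Hout=x(na+\xi)-(\Hin-k)$ lies in $M_w$.
\end{itemize}
Given these, let $\Lambda$ have the edges $u_1s$ and $u_2t$, and a base consisting of
\begin{itemize}
\item $n+2$ vertices adjacent to both $u_i$, of which $w$ serve as the base for attached gadgets;
\item $a-1-k$ vertices adjacent to $u_1$, and $a-1$ others adjacent to $u_2$;
\item $na$ vertices, each joined to $u_2$ by a path of length two; $k$ of these are adjacent to $u_1$, and the gadgets of (ii) are attached between $u_1$ and others among them;
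\item further vertices, at which the gadgets of (iii) are attached to $u_1$.
\end{itemize}
Colour $s$ and $t$ differently, and let $\omega_i$ be the colour weights at $u_i$. Summing over all colours, put $X_i=-\sum\omega_i$ and $X_{12}=-\sum\omega_1\omega_2$. Each $u_i$ has $n+a+2$ neighbours in $W\cup\{s,t\}$, so
\[
X_2=-q+(n+a+2)+nax=x^{-1}(1+nx)(1+ax),\qquad X_1=X_2+x\xi .
\]
Also $\sum(1-\omega_1)(1-\omega_2)=n+2+x\Hin$. Therefore
\[
X_{12}=X_1+X_2+q-(n+2+x\Hin)=(x^{-1}+n)(1+2ax+x^2U).
\]
Up to a split quotient, $D_\Lambda$ equals $DX_1X_2-xBX_{12}$. By \eqref{eq}, this is
\[
X_2(DX_2+xR)=X_2^2=\Bigl(\frac{(q-n-2)(q-a-2)}{q-2}\Bigr)^2 .
\]
So the polynomial $D_\Lambda$ is split. Giving $s$ and $t$ the same colour lowers $X_{12}$ by $1$ and leaves $X_1,X_2$ unchanged. The weight is thus $1+xB/X_2^2$, and $\kappa=D/X_2^2$ is as required.

\medskip\noindent\emph{Step 3: power series.} Take $A,d,e_i$ and $y_1,\dots,y_r$ from Lemma~\ref{inv}. Enlarge the list, with new $e_i=0$, so that $x,\alpha,\gamma,A,B,D'$ are integer polynomials in the $y_i$. Fix such polynomials in indeterminates $T_1,\dots,T_r$ and denote them by the same letters. Put $\Delta=d-\sum e_iT_i$, which evaluates to $DA$ at $T_i=y_i$.

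For a real power series $F=\sum c_{\mathbf i}T^{\mathbf i}$, let $\|F\|_\rho=\sum|c_{\mathbf i}|\rho^{|\mathbf i|}$. This norm is submultiplicative. Choose $\rho_0>1$ with $\|1/\Delta\|_{\rho_0}<\infty$, and choose $\rho$ with $1<\rho<\rho_0^{1/12}$. From now on $|\cdot|$ means $|\cdot|_w$ when applied to elements of $\A_\Z$. By Lemma~\ref{grow}, for large $a$,
\begin{equation}\label{ev}
|F(y_1,\dots,y_r)|\leqslant C\|F\|_\rho\qquad\text{for all }F\in\Z[T_1,\dots,T_r].
\end{equation}
Here and below, $C$ denotes constants depending only on the choices made so far in this step.

If $\|F\|_{\rho_0}\leqslant m$, let $[F]$ be the polynomial obtained by rounding each coefficient towards zero. The error in $c_{\mathbf i}$ is at most $\min(1,|c_{\mathbf i}|)\leqslant(m\rho_0^{-|\mathbf i|})^{1/12}$. Hence
\begin{equation}\label{round}
\|F-[F]\|_\rho\leqslant Cm^{1/12}.
\end{equation}

The series $\Phi=D'(\alpha+\gamma BA/\Delta)$ converges on $\Omega\cup\{\infty\}$, since $|y_i(q)|\leqslant1$ there. Its value is $D'/D$, so $1+x^2\Phi=1/D$ on this set. Fix a rational $\varepsilon\in(0,1/4]$ with $1/D>3\varepsilon$ on the set. For a small $\delta>0$, to be specified, fix a rational polynomial $\Psi$ with $\|\Phi-\Psi\|_\rho\leqslant\delta$. Let $a\to\infty$ through multiples of the denominators of $\varepsilon$ and $\Psi$. Constants in $O(\cdot)$ may depend on $\Psi$.

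\medskip\noindent\emph{Step 4: solving the equation.} Define integer polynomials
\begin{align*}
\mu_1&=[\gamma R/\Delta], & E_1&=\Delta\mu_1-\gamma R, & \xi_1&=\alpha R+BA\mu_1,\\
U_0&=a(x\Psi-\varepsilon), & Q&=1+2ax+x^2U_0-(1+ax)E_1, &&\\
\mu_2&=[D'Q/\Delta], & \nu&=\Delta\mu_2-D'Q, & \lambda&=Q+x^2A\mu_2 .
\end{align*}
After evaluation in $\A_\Z$ we have $D\xi_1-BE_1=R$ and $D\lambda=Q+x^2\nu$. Put
\[
U=U_0+\nu,\qquad \xi=\xi_1+\zeta B\lambda .
\]
Then $\zeta(1+2ax+x^2U)=E_1+\zeta D\lambda$, and \eqref{eq} follows.

\medskip\noindent\emph{Step 5: estimates.} In the norm $\|\cdot\|_{\rho_0}$, the polynomials $R$, $\mu_1$ and $E_1$ are $O(a^5)$, and $Q$ is $O(a^6)$. So \eqref{round} gives
\[
\|E_1\|_\rho,\ \|\nu\|_\rho=O(a^{1/2}),\qquad
\|Q\|_\rho,\ \|\lambda\|_\rho=O(a^{3/2}).
\]
It also gives $\xi_1=(1+nx)(1+ax)\Phi+O(a^{1/2})=nax^2\Phi+O(n)$ in the norm $\|\cdot\|_\rho$.

Since $\zeta g_0=2-(2a+1)x_{a+2}$, we have
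\[
\zeta g_0+(2a+1)(a-1)(1-x_3x_{a+2})=2+(2a+1)(a-1-x_3).
\]
By \eqref{dm}, both terms on the left lie in $\T_w$. Hence $|\zeta g_0|=O(a^2)$, and so $|\zeta B\lambda|=O(a^{7/2})$. Writing $\xi'=\xi-nax^2\Psi$, we conclude from \eqref{ev} that
\[
|\xi'|\leqslant C\delta\,na+O(n).
\]

Evaluating \eqref{eq} at $\infty$ shows that $\xi(\infty)=O(1)$. Thus $k=\varepsilon a+O(a^{1/2})$, which proves (i). Put $E=\xi'-U-nx\nu-k$. Direct substitution gives
\begin{align*}
\Hin-k&=\varepsilon na\,x+E,\\
\Hout&=na\,x(1+x^2\Psi-2\varepsilon)+\bigl(\varepsilon na\,x+x\xi'-E\bigr).
\end{align*}
In particular $E\in V_\Z$. Both $|E|$ and $|x\xi'-E|$ are at most $C\delta\,na+o(na)$.

Now take $\delta$ so small that $C\delta<\varepsilon$ and $1+x^2\Psi>2\varepsilon$ on $\Omega\cup\{\infty\}$. For large $a$, \eqref{count} shows that $\Hin-k$ is a sum of $2\varepsilon na\leqslant na-k$ terms, which proves (ii). It also shows that the last bracket in $\Hout$ lies in $M_w$. Finally, $x(1+x^2\Psi-2\varepsilon)$ is a fixed order unit by Proposition~\ref{pos}. By Lemma~\ref{int}, its multiple by $na$ lies in $M_w$ for large $a$. This proves (iii).
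\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Graphs with prescribed multiplicity at $q=2$}\label{mult}

We use the vertex replacement of Harvey and Royle \cite{HR}. A vertex with neighbours $o_1,o_2,o_3$ is replaced by a copy of $K_{3,3}$, with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and the edges $a_io_i$.

Put $h=q-2$. The table gives the number of colourings of $a_1,a_2,a_3$ that use one, two or three colours.
\[
\begin{array}{l|ccc}
\text{colours of }o_1,o_2,o_3&\text{one}&\text{two}&\text{three}\\\hline
\text{all distinct}&h-1&3h^2+3&h^3+2h-1\\
\text{exactly two equal}&h&3h^2+h+1&h^3+h
\end{array}
\]
In these three cases the $b_i$ contribute $(h+1)^3$, $h^3$ and $(h-1)^3$. The two rows therefore give $h\,d(h)$ and $h\,(d(h)+c(h))$ extensions, respectively, where
\[
d(h)=h^5+6h^3-3h^2+9h-7,\qquad c(h)=3h^2-3h+7 .
\]

Consider the link with $D(q)=d(q-1)$ and $S(q)=D(q)+c(q-1)$. It satisfies (a), since $d(h)<0$ for $h\leqslant1/2$. For (b), use the identity
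\[
9d(h)=(3h^3+3h^2+14h-2)\,c(h)-(23h+49).
\]
A common zero of $c$ and $d$ satisfies $23h+49=0$. This has no solution in characteristic $23$, and otherwise puts $h$ in the prime field. So the link is admissible. Let $\Lambda$ be the gadget supplied by Proposition~\ref{link}.

\begin{proof}[Proof of Theorem~\ref{two}]
The polynomial $f(q+1)$ has no real root in $(-\infty,32/27]$. Run the proof of Theorem~\ref{main} for it, including $m-1$ copies of $\Lambda$, with their links, among the gadgets chosen at the outset. This is possible because the weight of $\Lambda$ lies in $1+V_\Z$ and $D_\Lambda$ is split. The colourings of the resulting graph, counted with the link factors, total
\[
q(q-1)f(q+1)\,p(q)
\]
for some split polynomial $p$.

Form $G_0$ by replacing each link with a new vertex $v$ adjacent to $u_1$ and $u_2$. Form $G_1$ by adding a vertex $o$ adjacent to every vertex of $G_0$. Each $v$ now has degree three; replace each by $K_{3,3}$ to obtain $G$.

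Once $o$ is coloured, the vertices outside the copies of $K_{3,3}$ use the remaining $q-1$ colours. Each copy contributes $(q-2)S(q-1)$ or $(q-2)D(q-1)$, according as $u_1$ and $u_2$ have the same or different colours. Hence
\[
P_G(q)=q\,(q-2)^{m-1}\,(q-1)(q-2)f(q)\,p(q-1),
\]
which has the required form.

It remains to consider cutsets. We first check that $\Lambda$ together with $v$ is reduced. Let $I$ be a connected set of inner vertices whose neighbourhood is a clique. If $I$ avoids $u_1$ and $u_2$, then it is $\{v\}$ or lies inside an attached reduced gadget, and both are impossible. So suppose, by symmetry, that $u_1\in I$. The neighbourhood contains $s$, whose only inner neighbour is $u_1$, so it contains no inner vertex. Then $I$ contains $v$ and $u_2$, and the neighbourhood contains the non-adjacent pair $s,t$, a contradiction.

By Lemma~\ref{cut}, $G_0$ is $2$-connected with no complete cutset. So $G_1$ is $3$-connected with no complete cutset.

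Each replacement preserves $3$-connectivity. Deleting at most two vertices outside the new copy leaves a graph that is connected, as we see by contracting the copy. If a deleted vertex lies in the copy, then the part outside the copy loses at most one vertex and stays connected. Every surviving vertex of the copy still reaches that part, because it had paths to $o_1,o_2,o_3$ that were disjoint apart from their common start.

Thus a complete cutset of $G$ has at least three vertices. No triangle meets a copy of $K_{3,3}$, so the cutset avoids all the copies. Contracting them would give a complete cutset of $G_1$, which is impossible.
\end{proof}

\end{document}
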